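# Maximum Likelihood Inference on Latent Space Models at Every Diverging Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the logistic latent space model, existing proofs of asymptotic normality of the constrained maximum likelihood estimator need an expected degree $d$ that grows polynomially in the number of nodes $n$. We prove that normality holds at any prescribed finite set of nodes if and only if $d\to\infty$. The growth may be arbitrarily slow, the sparsity level may be unknown, and no eigenvalue separation is needed. The result follows from a nonasymptotic expansion whose remainder is of order $1/d$ and has exponential tails. We also obtain a normal approximation error of order $\log d/\sqrt d$, the minimax uniform rate $\sqrt{\log n/d}$, and simultaneous confidence regions for all nodes. The expansion extends to general edge types when $d\ge\log^3 n$.

**Keywords:** latent space models, maximum likelihood inference, sparse networks.

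## 1. Introduction

An undirected network on $n$ nodes is recorded in a symmetric matrix $A$ with zero diagonal. Inner product latent space models (Hoff, Raftery and Handcock, 2002; Ma, Ma and Yuan, 2020) give node $i$ a position $z_i\in\mathbb R^r$ and a degree parameter $\alpha_i\in\mathbb R$, and take

$$
A_{ij}\sim p(\,\cdot\mid\pi_{ij}),\qquad \pi_{ij}=z_i^\top z_j+\alpha_i+\alpha_j,\qquad i<j. \tag{1}
$$

We let one edge carry Fisher information of order $w=w_n\in(0,1]$, and write $d=nw$. Three examples are:

- binary edges with mean $\operatorname{logistic}(\pi_{ij}+\log w)$;
- Poisson edges with mean $we^{\pi_{ij}}$;
- Gaussian edges with law $\mathcal N(\sqrt w\,\pi_{ij},1)$.

In the first two, $d$ is the order of the expected degree.

Li, Wu, Cui, Xu and Zhu (2023) developed likelihood inference for this model. For $w=1$, their Theorems 2.1 and 2.2 give the uniform rate $n^{-1/2+\epsilon}$ and asymptotic normality with the oracle covariance. Their Theorem 3.5 extends this to sparse logistic networks with known $w$ and $d\gtrsim n^\epsilon$. In the dense case, Tian, Sun and He (2026) removed the assumption of distinct eigenvalues, obtained the uniform rate $n^{-1/2}\log n$, and connected the estimator to practical algorithms.

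Several results concern neighbouring problems. For rectangular generalized factor models with missing entries, Huang and Gu (2026) prove rowwise expansions and bootstrap simultaneous inference when the information per row exceeds $(\log n)^{5r+6}$. Cui and Xu (2026) and Zhang, Ye and Huang (2026) give related error bounds. For random dot product graphs, Xie (2021) proves rowwise limit theorems for spectral embeddings at degrees of order $\log n$. We know of no nodewise limit theorem for the maximum likelihood estimator in (1) at smaller degrees.

Two obstacles appear below $\log n$. First, the network has isolated nodes, at which the score equations cannot hold, and no estimator is uniformly consistent. Second, when $d$ grows very slowly, the largest degrees make $\|A-\mathbb EA\|$ exceed $d$. The random part of the Hessian then outweighs the Fisher information, and the usual proof of local concavity fails.

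Our contributions are as follows.

1. For logistic networks, we show that **$d\to\infty$ is necessary and sufficient** for asymptotic normality at prescribed nodes. The estimator is the constrained maximum likelihood estimator computed from the unmodified network, and $w$ may be unknown.
2. For general edge types, we prove a nodewise expansion with remainder $O_p(1/d)$. It gives the uniform rate $\sqrt{\log n/d}$, and we prove a matching lower bound. At $w=1$ this improves the rates of both Li et al. and Tian et al.
3. We bound the error of the normal approximation and find the limit law of the largest studentized error over all nodes.

Section 2 treats general edge types, Section 3 treats arbitrarily sparse logistic networks, and Section 4 discusses limitations. All proofs are in the Supplementary Material that follows.

## 2. Maximum Likelihood Inference via Stability of the Maximizer

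### 2.1 Problem Setup

Put $\phi_i=(z_i^\top,\alpha_i)^\top$ and $h_i=(z_i^\top,1)^\top$. Let $\phi$ stack the $\phi_i$, and let $Z$ have rows $z_i^\top$. A star marks the true parameters, which are deterministic and may depend on $n$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm. With $l_{ij}(x)=\log p(A_{ij}\mid x)$, define

$$
L(\phi)=\sum_{i<j}l_{ij}(\pi_{ij}),\qquad
\Xi=\Big\{\phi:\ \max_i\|\phi_i\|\le M,\ Z^\top1_n=0\Big\}.
$$

Both $L$ and $\Xi$ are invariant under $Z\mapsto ZO$ for orthogonal $O$. Call $\phi$ *aligned* if $O=I_r$ minimizes $\|ZO-Z^*\|_F$. The estimator $\hat\phi$ is any global maximizer of $L$ over $\Xi$, rotated to be aligned. The rotation only fixes the coordinates in which estimate and truth are compared.

Let $\xi_{ij}=l_{ij}'(\pi_{ij}^*)$ and $v_{ij}=-\mathbb E\,l_{ij}''(\pi_{ij}^*)$. The score of node $i$, its Fisher information when all other nodes are known, and the estimate of this information are

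$$
S_i=\sum_{j\ne i}\xi_{ij}h_j^*,\qquad
F_i=\sum_{j\ne i}v_{ij}h_j^*h_j^{*\top},\qquad
\hat F_i=-\sum_{j\ne i}l_{ij}''(\hat\pi_{ij})\hat h_j\hat h_j^\top .
$$

The studentized error is $T_i=\hat F_i^{1/2}(\hat\phi_i-\phi_i^*)$. For a set $\mathcal I$ of $m$ nodes, $T_{\mathcal I}$ stacks the $T_i$ with $i\in\mathcal I$.

### 2.2 Assumptions

The dimension $r$ and the positive constants $M,\eta,\kappa,b_L,b_U$ are fixed.

**I.** The $A_{ij}$, $i<j$, are independent and follow (1).

**II.** We have $\max_i\|\phi_i^*\|\le M-\eta$, $Z^{*\top}1_n=0$ and $Z^{*\top}Z^*\succeq\kappa nI_r$.

**III.** For $x$ in the range of $\pi_{ij}$ over $\|\phi_i\|,\|\phi_j\|\le M$, the densities $p(\cdot\mid x)$ have a common support, and

$$
b_Lw\le-l_{ij}''(x)\le b_Uw,\qquad |l_{ij}'''(x)|\le b_Uw.
$$

**IV.** We have $d\ge\log^3n$.

At $w=1$, Assumption III is the curvature condition of Li et al., and Assumption IV holds for large $n$. The three examples of Section 1 satisfy Assumption III for every $w$. The margin $\eta$ keeps the truth away from the boundary, where a normal limit would be impossible. We need neither convergence of $Z^{*\top}Z^*/n$ nor distinct eigenvalues. No tail condition on the scores is needed either, since Lemma A.1 derives one from Assumptions I–III.

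Throughout, $c$ and $C$ are positive constants depending only on the fixed constants above, and on $m$ where it appears. We take $n$ larger than such a constant.

### 2.3 Theoretical Analysis

The analysis does not pass through uniform consistency, which is why it can be reused in Section 3. We first show that the constrained maximizer is stable in Euclidean norm, even when some constraints are active. We then replace the likelihood terms at one node by their expectations, which separates that node's edges from the estimates at other nodes. This is the leave-one-out method of El Karoui et al. (2013) and Ma, Wang, Chi and Chen (2020).

The singular directions of the information matrix are handled by a version of the Lagrange adjustment of Li et al. Its inverse is approximated by a block diagonal matrix, in the spirit of Simons and Yao (1999).

**Theorem 2.1 (Nodewise Expansion).** *Suppose Assumptions I–IV hold. Fix a node $i$, a number $1\le t\le cd$, and vectors $a_1,\dots,a_n\in\mathbb R^{r+1}$ of norm at most one. With probability at least $1-Ce^{-t}-Cn^{-2}$,*

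$$
\big\|\hat\phi_i-\phi_i^*-F_i^{-1}S_i\big\|\le \frac{Ct}{d},\qquad
\Big|\frac1n\sum_ja_j^\top(\hat\phi_j-\phi_j^*)\Big|\le\frac{Ct}{d}, \tag{2}
$$

$$
\|\hat\phi_i-\phi_i^*\|\le C\sqrt{\frac td},\qquad
\frac1n\|\hat\phi-\phi^*\|^2\le\frac Cd, \tag{3}
$$

$$
\big\|T_i-F_i^{-1/2}S_i\big\|\le\frac{Ct}{\sqrt d}. \tag{4}
$$

**Theorem 2.2 (Optimal Uniform Consistency).** *Let $\delta_n=\min\{1,\sqrt{\log n/d}\}$.*

*(a) Under Assumptions I–IV, $\max_i\|\hat\phi_i-\phi_i^*\|\le C\delta_n$ with probability at least $1-C/n$.*

*(b) Suppose only Assumptions I–III hold. For $1\le k\le n/2$, obtain $\phi^{(k)}$ from $\phi^*$ by adding $c\delta_n$ to $\alpha_{2k-1}^*$ and subtracting it from $\alpha_{2k}^*$. For sufficiently small $c$, every estimator $\tilde\alpha$ satisfies*

$$
\max_k\ \mathbb P_{\phi^{(k)}}\big(\|\tilde\alpha-\alpha^{(k)}\|_\infty\ge c\delta_n/2\big)\ge\tfrac12 .
$$

Part (b) is a standard application of Fano's inequality. Yan and Levin (2023) prove lower bounds of this kind for generalized random dot product graphs.

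**Theorem 2.3 (Joint Asymptotic Distribution).** *Under Assumptions I–IV, for every set $\mathcal I$ of $m$ nodes,*

$$
\sup_{\mathcal C\ \mathrm{convex}}
\Big|\mathbb P(T_{\mathcal I}\in\mathcal C)-\mathbb P\big(\mathcal N(0,I_{m(r+1)})\in\mathcal C\big)\Big|
\le\frac{C\log d}{\sqrt d}. \tag{5}
$$

**Theorem 2.4 (Simultaneous Inference).** *Let $\beta_n=2\log n+(r-1)\log\log n-2\log\Gamma(\frac{r+1}2)$. If Assumptions I–III hold and $d/\log^3n\to\infty$, then for every $x\in\mathbb R$,*

$$
\mathbb P\Big(\max_i\|T_i\|^2\le\beta_n+x\Big)\longrightarrow\exp(-e^{-x/2}). \tag{6}
$$

Thus the $n$ ellipsoids $\|T_i\|^2\le\beta_n-2\log\log\frac1{1-\gamma}$ have joint coverage tending to $1-\gamma$. Chang and Cape (2025) prove an analogous limit for singular subspaces in matrix denoising. We pass from the expansion to (6) by the method of Cai, Liu and Xia (2013).

**Remark 2.1.** Li et al. fix the rotation by making $\hat Z^\top\hat Z$ diagonal, and our results cover that convention. Suppose $Z^{*\top}Z^*/n$ is diagonal with entries separated by a fixed constant. By (2) and (3),

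$$
\|\hat Z^\top\hat Z-Z^{*\top}Z^*\|/n\le Ct/d.
$$

The Davis–Kahan theorem then places the diagonalizing rotation within $Ct/d$ of $I_r$, once the order and signs of the columns are matched. This rotation changes $\hat\phi_i$ by at most $Ct/d$ and $T_i$ by at most $Ct/\sqrt d$. Hence (2), (4), Theorem 2.2(a), (5) and (6) remain valid. The same argument applies in Section 3.

## 3. Generalization towards Arbitrarily Sparse Networks

We now remove Assumption IV for the sparse model of Li et al.,

$$
A_{ij}\sim\operatorname{Bernoulli}(\theta_{ij}^*),\qquad
\theta_{ij}^*=\operatorname{logistic}(\pi_{ij}^*+\rho^*),\qquad \rho^*\le0. \tag{7}
$$

Here $w=e^{\rho^*}$ and $d=ne^{\rho^*}$. We treat two cases together.

- **Known $\rho^*$.** The estimator is that of Section 2.
- **Unknown $\rho^*$.** We assume $\sum_i\alpha_i^*=0$ for identifiability. We maximize the likelihood over $\rho\in\mathbb R$ and over $\phi\in\Xi$ with $\sum_i\alpha_i=0$, and use $\hat\rho$ in $\hat F_i$. For the empty or complete graph, set $\hat\phi=0$ and $\hat\rho=-\infty$ or $+\infty$, respectively.

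If there are several maximizers, the tie is broken without regard to node labels. Formally, relabel the nodes uniformly at random, apply any fixed selection rule, and undo the relabelling. This convention is used only when $d<\log n$.

**Theorem 3.1 (Nodewise Expansion at Every Sparsity).** *Under model (7) with independent edges and Assumption II, for every node $i$ and every $1\le t\le cd$, the bounds (2)–(4) hold with probability at least $1-Ce^{-t}$. When $\rho^*$ is unknown, also $|\hat\rho-\rho^*|\le Ct/d$ with this probability. The constants depend only on $r,M,\eta,\kappa$.*

The proof introduces an auxiliary maximizer $\check\phi$, computed after deleting all edges at nodes of degree above $Kd$. This deletion restores spectral concentration (Feige and Ofek, 2005; Le, Levina and Vershynin, 2017), so the argument of Section 2 applies to $\check\phi$. Stability shows that $\hat\phi$ and $\check\phi$ agree to order $1/d$ outside a fraction $O(e^{-\Lambda d})$ of the nodes. Here $\Lambda$ can be made as large as we wish by increasing $K$.

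The exceptional set may still contain $n^{1-o(1)}$ nodes. Since the parameters are fixed, this count alone says nothing about a prescribed node. The new step is to exchange the labels of that node and another one. The estimators commute with the exchange, and the resulting likelihood ratio has second moment at most $e^{C_1d}$, with $C_1$ *independent of $K$*. Taking $\Lambda>C_1$ turns the bound on the fraction into a bound for each node.

**Theorem 3.2 (Sharp Thresholds).** *Under the conditions of Theorem 3.1, the following hold.*

*(a) The bound (5) holds for all $d\ge2$. For fixed $m$ and any sequence of sets $\mathcal I$ of $m$ nodes,*

$$
T_{\mathcal I}\ \Rightarrow\ \mathcal N(0,I_{m(r+1)})\qquad\text{if and only if}\qquad d\to\infty .
$$

*(b) With probability at least $1-C/n$, $\max_i\|\hat\phi_i-\phi_i^*\|\le C\delta_n$. If $d/\log^3n\to\infty$, then (6) holds.*

*(c) Let $\hat\theta_{ij}$ be the fitted edge probability and $\hat s_{ij}^2=\hat h_j^\top\hat F_i^{-1}\hat h_j+\hat h_i^\top\hat F_j^{-1}\hat h_i$. If $d\to\infty$, then for $i\ne j$,*

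$$
\frac{\hat\theta_{ij}-\theta_{ij}^*}{\hat\theta_{ij}(1-\hat\theta_{ij})\,\hat s_{ij}}\ \Rightarrow\ \mathcal N(0,1).
$$

**Remark 3.1.** By part (b) and Theorem 2.2(b), the estimator attains the minimax uniform rate at every sparsity. In particular, consistency at all nodes simultaneously is achievable over the parameter class exactly when $d/\log n\to\infty$. For $1\ll d\lesssim\log n$ it is impossible, yet the usual confidence region at any prescribed node remains valid.

## 4. Discussion

For logistic latent space models with independent edges, we have determined the exact sparsity conditions for nodewise normality and for uniform consistency.

Several questions remain. We do not improve the dependent-edge results of Li et al. We remove Assumption IV only for the logistic model, because the regularization theorem we use concerns binary graphs. We do not claim that the factor $\log d$ in (5) or the degree condition for (6) is optimal. Finally, our results concern the global maximizer, and we do not show that the algorithms of Tian, Sun and He (2026) find it at slowly growing degrees.

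## Supplementary Material: Proofs

### A.1 Notation and Cited Results

We use five published results.

**(R1)** (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13.) Let $W$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $b$. With $\sigma^2=\max_j\sum_k\mathbb EW_{jk}^2$, we have $\mathbb P(\|W\|\ge4\sigma+s)\le n\exp(-cs^2/b^2)$.

**(R2)** (Le, Levina and Vershynin, 2017, Theorem 2.1.) Let $A$ have independent Bernoulli edges, $d_*=n\max_{j,k}\mathbb EA_{jk}$ and $\Lambda\ge1$. With probability at least $1-n^{-\Lambda}$, the following holds. If $A'$ is obtained by deleting the edges at any set of at most $10n/d_*$ nodes and has maximal degree $d'$, then $\|A'-\mathbb EA\|\le C\Lambda^{3/2}(\sqrt{d_*}+\sqrt{d'})$.

**(R3)** (Tu et al., 2016, Lemma 5.4.) For $n\times r$ matrices,

$$
2(\sqrt2-1)\,\sigma_r(Z^*)^2\min_O\|ZO-Z^*\|_F^2\le\|ZZ^\top-Z^*Z^{*\top}\|_F^2 .
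$$

**(R4)** (Zaitsev, 1987, Theorem 1.1, with the Strassen–Dudley theorem.) Let $\xi_k$ be independent and centered, with $\mathbb E|\xi_k|^p\le\frac12p!\,b^{p-2}\mathbb E\xi_k^2$ for all integers $p\ge3$. Let $y_k\in\mathbb R^N$ have norm at most $b'$. For each $\lambda>0$, the sum $\sum_k\xi_ky_k$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $\lambda$ with probability at most $C_N\exp\{-c_N\lambda/(bb')\}$.

**(R5)** (Ball, 1993.) The points within distance $\lambda$ of the boundary of a convex subset of $\mathbb R^N$ have standard Gaussian measure at most $C_N\lambda$.

The range $1\le t\le cd$ is empty unless $d\ge1/c$. We may therefore assume that $d$ exceeds a large constant and that $t\le d$.

Put $J=\operatorname{diag}(I_r,0)$, $\mathbf e=(0_r^\top,1)^\top$ and $R=M^2+2M$. Let $\zeta_{jk}=l_{jk}''(\pi_{jk}^*)+v_{jk}$, and let $Y=(\zeta_{jk})$ with zero diagonal. For $j<k$, the $\zeta_{jk}$ are independent, centered and bounded by $b_Uw$. Let $\Pi(\phi)=(\pi_{jk})$, including the diagonal. For any $\phi,\phi'$,

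$$
\pi_{jk}-\pi_{jk}'=h_k^\top(\phi_j-\phi_j')+h_j'^\top(\phi_k-\phi_k'). \tag{A.1}
$$

The feasible set $\mathcal K$ is either $\Xi$ or

$$
\Xi'=\Big\{\phi:\ Z^\top1_n=0,\ |\bar\alpha|\le R+1,\ \max_j\|\phi_j-\bar\alpha\mathbf e\|\le M\Big\},\qquad\bar\alpha=\frac1n\sum_j\alpha_j .
$$

The set $\Xi'$ is used only for model (7) with $\bar\alpha^*=0$. For that model, Assumption III holds on every bounded interval. Both sets are convex, have uniformly bounded blocks, and are invariant under rotations and node permutations.

A *criterion* is a function $\mathcal L(\phi)=\sum_{j<k}\ell_{jk}(\pi_{jk})$ whose summands obey the derivative bounds of Assumption III on $\mathcal K$. Let $X(\phi)=(\ell_{jk}'(\pi_{jk}))$ with zero diagonal, and $X=X(\phi^*)$. Then $\nabla_j\mathcal L(\phi)=\sum_kX(\phi)_{jk}h_k$. Call $\mathcal L$ *regular* if $\|X\|\le C_0\sqrt d$. The constant $C_0$ will be fixed in each application, and the constants in Sections A.2 and A.3 may depend on it.

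If $\phi\in\mathcal K$ is aligned, then $Z^{*\top}Z$ is symmetric. Hence $\phi-\phi^*$ belongs to the linear space

$$
\mathcal T=\{u=(V,a)\in\mathbb R^{n\times r}\times\mathbb R^n:\ V^\top1_n=0,\ Z^{*\top}V\text{ is symmetric}\}.
$$

### A.2 Auxiliary Lemmas

**Lemma A.1 (Scores).** *Under Assumptions I–III, $\mathbb E\xi_{jk}=0$, $\mathbb E\xi_{jk}^2=v_{jk}$, and the moment condition of (R4) holds with $b=C$. For deterministic vectors $y_{jk}$ of fixed dimension and $t\ge1$, with probability at least $1-Ce^{-t}$,*

$$
\Big\|\sum_{j<k}\xi_{jk}y_{jk}\Big\|\le C\Big(tw\sum_{j<k}\|y_{jk}\|^2\Big)^{1/2}+Ct\max_{j<k}\|y_{jk}\|. \tag{A.2}
$$

*Proof.* Drop the indices. For $|s|\le\eta$, Assumption III applies at $\pi^*+s$, so

$$
1=\mathbb E\,e^{l(\pi^*+s)-l(\pi^*)}\ge e^{-b_Uws^2/2}\,\mathbb E\,e^{s\xi}.
$$

For $|s|\le\eta/2$, the first two derivatives of $e^{l(\pi^*+s)-l(\pi^*)}$ are bounded by the integrable variable $C(1+\xi^2)e^{\eta|\xi|/2}$. Differentiating the equality at $s=0$ gives $\mathbb E\xi=0$ and $\mathbb E\xi^2=v\ge b_Lw$.

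The inequality gives $\mathbb E\cosh(\eta\xi)-1\le Cw$. Hence $\mathbb E|\xi|^p\le Cw\,p!\,\eta^{-p}$ for even $p\ge2$, and by Cauchy–Schwarz also for odd $p\ge3$. This is the moment condition, and Bernstein's inequality gives (A.2). ∎

**Lemma A.2 (Localization).** *Let $\mathcal L$ be regular. If $\phi\in\mathcal K$ is aligned and $\mathcal L(\phi)\ge\mathcal L(\phi^*)-C_0n$, then $\|\phi-\phi^*\|^2\le Cn/d$.*

*Proof.* The matrix $\Psi=\Pi(\phi)-\Pi(\phi^*)$ has bounded entries and rank at most $2r+2$. Taylor's formula gives

$$
-C_0n\le\tfrac12\langle X,\Psi\rangle-\frac{b_Lw}4\sum_{j\ne k}\Psi_{jk}^2
\le C\sqrt d\,\|\Psi\|_F-\frac{b_Lw}4\big(\|\Psi\|_F^2-Cn\big).
$$

Thus $\|\Psi\|_F^2\le Cn^2/d$. Put $a=\alpha-\alpha^*$. Since $Z$ and $Z^*$ are centered,

$$
\|\Psi\|_F^2=\|ZZ^\top-Z^*Z^{*\top}\|_F^2+\|a1_n^\top+1_na^\top\|_F^2 .
$$

By (R3), the first term is at least $cn\|Z-Z^*\|_F^2$. The second is at least $2n\|a\|^2$. ∎

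**Lemma A.3 (Stability).** *Let $\phi$ be an aligned maximizer over $\mathcal K$ of a regular criterion $\mathcal L$. Then $\|X(\phi)\|\le C\sqrt d$. If $\phi'$ is an aligned maximizer over $\mathcal K$ of any criterion $\mathcal L'$ and satisfies the conclusion of Lemma A.2, then*

$$
\|\phi-\phi'\|\le\frac Cd\,\|\nabla\mathcal L(\phi')-\nabla\mathcal L'(\phi')\|.
$$

*In particular, a regular criterion has a unique aligned maximizer.*

*Proof.* Let $Q_\psi(u)=\sum_{j<k}(h_k^\top u_j+h_j^\top u_k)^2$, with the $h_j$ evaluated at $\psi$. For $u=(V,a)\in\mathcal T$, centering and the symmetry of $Z^{*\top}V$ give

$$
\begin{aligned}
\sum_{j,k}(h_k^{*\top}u_j+h_j^{*\top}u_k)^2
&=2\|VZ^{*\top}\|_F^2+2\|Z^{*\top}V\|_F^2+\|a1_n^\top+1_na^\top\|_F^2\\
&\ge2n\min(\kappa,1)\|u\|^2 .
\end{aligned}
$$

The terms with $j=k$ sum to at most $C\|u\|^2$. Therefore

$$
Q_{\phi^*}(u)\ge cn\|u\|^2\qquad(u\in\mathcal T). \tag{A.3}
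$$

Let $\psi\in\mathcal K$ satisfy $\|\psi-\phi^*\|^2\le Cn/d$. We have $|Q_\psi(u)^{1/2}-Q_{\phi^*}(u)^{1/2}|\le2\|\psi-\phi^*\|\|u\|$, so (A.3) holds at $\psi$ with a smaller $c$. By (A.1),

$$
\|X(\psi)\|\le\|X\|+b_Uw\|\Pi(\psi)-\Pi(\phi^*)\|_F\le C\sqrt d .
$$

For $u\in\mathcal T$ and large $d$, it follows that

$$
-u^\top\nabla^2\mathcal L(\psi)u\ge b_Lw\,Q_\psi(u)-\|X(\psi)\|\|u\|^2\ge cd\|u\|^2 .
$$

Apply this along the segment from $\phi$ to $\phi'$, with $u=\phi'-\phi\in\mathcal T$. Optimality over the convex set $\mathcal K$ gives $\nabla\mathcal L(\phi)^\top u\le0\le\nabla\mathcal L'(\phi')^\top u$. Hence

$$
cd\|u\|^2\le\{\nabla\mathcal L(\phi)-\nabla\mathcal L(\phi')\}^\top u\le\{\nabla\mathcal L'(\phi')-\nabla\mathcal L(\phi')\}^\top u ,
$$

and Cauchy–Schwarz completes the proof. ∎

**Lemma A.4 (Active Constraints).** *Let $\phi$ be the aligned maximizer of a regular criterion $\mathcal L$. Put $\Delta=\phi-\phi^*$ and $g_j=\nabla_j\mathcal L(\phi)$. Then $\sum_j\|g_j\|\le Cn$. There is a vector $\mu$ with $\|\mu\|\le C$ such that $(g_j-\mu)^\top\Delta_j\ge0$ for every $j$, and $g_j=\mu$ whenever $\|\Delta_j\|<\eta/2$.*

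*Proof.* Put $y_j=\phi_j$ if $\mathcal K=\Xi$, and $y_j=\phi_j-\bar\alpha\mathbf e$ if $\mathcal K=\Xi'$. In the second case $|\bar\alpha|\le\|\Delta\|/\sqrt n\le\eta/2$, so the constraint on $\bar\alpha$ is inactive.

Slater's condition holds at $\phi=0$. The Karush–Kuhn–Tucker conditions therefore give $g_j=\mu+\nu_jy_j$, where $\nu_j\ge0$ and $\nu_j=0$ unless $\|y_j\|=M$. We use superscripts for the $z$ and $\alpha$ components. For $\Xi$ we have $\mu^\alpha=0$. For $\Xi'$ we have $\sum_jg_j^\alpha=0$, because a small common shift of the $\alpha_j$ is feasible.

Let $\mathcal B=\{j:\nu_j>0\}$. For $j\in\mathcal B$,

$$
y_j^\top\Delta_j\ge M\{M-\eta/2-(M-\eta)\}=M\eta/2 .
$$

So $(g_j-\mu)^\top\Delta_j\ge0$ and $\|\Delta_j\|\ge\eta/2$ for these $j$. Lemma A.2 gives $|\mathcal B|\le Cn/d\le n/2$, and Lemma A.3 gives $\|g\|\le C\sqrt{nd}$. By Cauchy–Schwarz, $\sum_{j\in\mathcal B}\|g_j\|\le Cn$.

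Outside $\mathcal B$ we have $g_j=\mu$, so $|\mu^\alpha|\le C$ for either feasible set. By symmetry of $X(\phi)$,

$$
\sum_j(g_j^z-z_jg_j^\alpha)=\sum_{j,k}X(\phi)_{jk}(z_k-z_j)=0 .
$$

Thus $(n-|\mathcal B|)\|\mu^z\|\le Cn$. This bounds $\mu$, and hence $\sum_j\|g_j\|$. ∎

Let $\mathbf F$ be the full information matrix. Its diagonal blocks are $F_j$ and its off-diagonal blocks are $v_{jk}h_k^*h_j^{*\top}$. Let $\mathbf D=\operatorname{diag}(F_1,\dots,F_n)$. Assumptions II and III give $cdI\preceq\mathbf D\preceq CdI$ and $\|\mathbf F\|\le Cd$.

**Lemma A.5 (Adjusted Information).** *Let $\mathbf P$ be the orthogonal projection onto $\mathcal T^\perp$, and let $\mathbf G=\mathbf F+d\mathbf P$. Then $\mathbf G$ is invertible, and every block of $\mathbf B=\mathbf G^{-1}-\mathbf D^{-1}$ has norm at most $C/(nd)$.*

*Proof.* The elements of $\mathcal T^\perp$ have blocks $(\gamma+\Omega z_j^*,0)$, where $\gamma\in\mathbb R^r$ and $\Omega$ is skew-symmetric. Such an element has squared norm at least $n(\|\gamma\|^2+\kappa\|\Omega\|_F^2)$. Unit vectors in $\mathcal T^\perp$ therefore have blocks of norm at most $C/\sqrt n$. Since $\dim\mathcal T^\perp=r(r+1)/2$, the blocks of $\mathbf P$ have norm at most $C/n$. So all blocks of $\mathbf V=\mathbf G-\mathbf D$ have norm at most $Cw$.

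By (A.3), for any $u$,

$$
c\sqrt d\,\|u-\mathbf Pu\|\le\|\mathbf F^{1/2}(u-\mathbf Pu)\|\le\|\mathbf F^{1/2}u\|+C\sqrt d\,\|\mathbf Pu\|.
$$

Hence $\mathbf G\succeq cdI$. Now use the identity

$$
\mathbf B=-\mathbf D^{-1}\mathbf V\mathbf D^{-1}+\mathbf D^{-1}\mathbf V\mathbf G^{-1}\mathbf V\mathbf D^{-1}.
$$

Each block row of $\mathbf V$ has norm at most $Cw\sqrt n$. Each block of $\mathbf B$ therefore has norm at most $Cw/d^2+Cnw^2/d^3\le C/(nd)$. ∎

### A.3 The Expansion at One Node

Fix $i$ and put $\bar l_{ik}(x)=\mathbb E\{l_{ik}(x)-l_{ik}(\pi_{ik}^*)\}$. These functions obey the bounds of Assumption III, and $\bar l_{ik}'(\pi_{ik}^*)=0$.

**Proposition A.6.** *Suppose Assumptions I–III hold. Let $\mathcal L$ be a random criterion with summands $\ell_{jk}$. Let $\mathcal L^\circ$ be a criterion that depends only on edges not incident to $i$ and has summands $\bar l_{ik}$ at the pairs $(i,k)$. Let $\mathcal E$ be an event on which:*

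1. *$\mathcal L$ is regular, $\|Y\|\le C_0\sqrt d$, and $\ell_{jk}''=l_{jk}''$ for all pairs;*
2. *$\ell_{ik}=l_{ik}$ for all $k$, and the other summands of $\mathcal L$ and $\mathcal L^\circ$ agree;*
3. *$\sum_j\|\nabla_j\mathcal L(\phi^*)-S_j\|\le C_0n$.*

*For $1\le t\le cd$, the aligned maximizer $\phi$ of $\mathcal L$ satisfies (2) and (3) on $\mathcal E$, outside an event of probability at most $Ce^{-t}$.*

*Proof.* We work on $\mathcal E$ and discard a bounded number of events of probability at most $Ce^{-t}$. Put $\Delta=\phi-\phi^*$. Lemma A.2 gives $\|\Delta\|^2\le Cn/d$. By (A.2) and Hoeffding's inequality,

$$
\|S_i\|+\Big\|\sum_k\zeta_{ik}h_k^*h_k^{*\top}\Big\|\le C\sqrt{dt}. \tag{A.4}
$$

*Step 1: leaving out node $i$.* At $\phi^*$, the derivative matrix of $\mathcal L^\circ$ is $X$ with row and column $i$ set to zero. Thus $\mathcal E$ is contained in the event that $\mathcal L^\circ$ is regular. That event, and the aligned maximizer $\phi^\circ$ of $\mathcal L^\circ$ on it, depend only on edges not incident to $i$. The concentration bounds in Steps 1 and 2 are applied conditionally on those edges, and then intersected with $\mathcal E$. Put $\Delta^\circ=\phi^\circ-\phi^*$. By Lemma A.2, $\|\Delta^\circ\|^2\le Cn/d$.

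Let $\varepsilon_k=l_{ik}'(\pi_{ik}^\circ)-\bar l_{ik}'(\pi_{ik}^\circ)$. The vector $\nabla\mathcal L(\phi^\circ)-\nabla\mathcal L^\circ(\phi^\circ)$ has block $\sum_{k\ne i}\varepsilon_kh_k^\circ$ at $i$, and block $\varepsilon_kh_i^\circ$ at $k\ne i$.

The variables $\varepsilon_k-\xi_{ik}$ are conditionally independent, centered and bounded by $Cw$. By (A.2) and Hoeffding's inequality, the block at $i$ has norm at most $C\sqrt{dt}$. Also $\sum_k\varepsilon_k^2\le2\|X\|^2+Cnw^2\le Cd$. Lemma A.3 gives

$$
\|\phi-\phi^\circ\|\le C\sqrt{t/d}. \tag{A.5}
$$

*Step 2: the noise terms.* Define

$$
N_j^{(1)}=\sum_kX_{jk}J\Delta_k,\quad
N_j^{(2)}=\Big(\sum_k\zeta_{jk}h_k^*\Delta_k^\top\Big)h_j^*,\quad
N_j^{(3)}=\Big(\sum_k\zeta_{jk}h_k^*h_k^{*\top}\Big)\Delta_j .
$$

Each entry of a bracketed matrix is the $j$th coordinate of $Y$ applied to a vector. That vector has norm at most $C\|\Delta\|$ for $N^{(2)}$, and at most $C\sqrt n$ for $N^{(3)}$. By Cauchy–Schwarz,

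$$
\sum_j\sum_{s=1}^3\|N_j^{(s)}\|\le C\sqrt n\,(\|X\|+\|Y\|)\,\|\Delta\|\le Cn. \tag{A.6}
$$

Recall that $X_{ik}=\xi_{ik}$. With $\Delta^\circ$ in place of $\Delta$, both $N_i^{(1)}$ and $N_i^{(2)}$ are sums of conditionally independent centered terms. We have $w\|\Delta^\circ\|^2\le C$ and $\max_k\|\Delta_k^\circ\|\le C$. So (A.2) and Hoeffding's inequality bound these sums by $Ct$. Restoring $\Delta$ changes them by at most $C(\|X\|+\|Y\|)\|\phi-\phi^\circ\|\le C\sqrt t$. Hence

$$
\|N_i^{(1)}\|+\|N_i^{(2)}\|\le Ct. \tag{A.7}
$$

*Step 3: node $i$ is interior.* Let $g=\nabla\mathcal L(\phi)$. By (A.1) and the mean value theorem, for some $\tilde v_k\in[b_Lw,b_Uw]$,

$$
g_i=S_i+N_i^{(1)}-\sum_{k\ne i}\tilde v_k\,(h_k^\top\Delta_i+h_i^{*\top}\Delta_k)\,h_k .
$$

The bound on $\|\Delta\|$ gives $\sum_{k\ne i}h_kh_k^\top\succeq cnI$ and $w\sum_k\|\Delta_k\|\le C\sqrt d$. Using Lemma A.4, (A.4) and (A.7), we obtain

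$$
-C\|\Delta_i\|\le g_i^\top\Delta_i\le C\sqrt{dt}\,\|\Delta_i\|-cd\|\Delta_i\|^2 .
$$

Thus $\|\Delta_i\|\le C\sqrt{t/d}$, which completes (3). If $t/d$ is small enough, this bound is below $\eta/2$, and Lemma A.4 gives $\|g_i\|\le C$. By (A.4), we also have $\|N_i^{(3)}\|\le Ct$.

*Step 4: linearization.* We have $h_k=h_k^*+J\Delta_k$ and

$$
\ell_{jk}'(\pi_{jk})=X_{jk}+(\zeta_{jk}-v_{jk})(h_k^{*\top}\Delta_j+h_j^{*\top}\Delta_k)+O\big(w\|\Delta_j\|^2+w\|\Delta_k\|^2\big).
$$

Multiplying by $h_k$ and summing over $k\ne j$ gives

$$
g_j=\nabla_j\mathcal L(\phi^*)-(\mathbf F\Delta)_j+\sum_{s=1}^3N_j^{(s)}+E_j,\qquad
\|E_j\|\le C\big(d\|\Delta_j\|^2+w\|\Delta\|^2\big).
$$

Since $\Delta\in\mathcal T$, we have $\mathbf F\Delta=\mathbf G\Delta$. Thus $\mathbf G\Delta=S+W$, where

$$
W_j=\nabla_j\mathcal L(\phi^*)-S_j+\sum_{s=1}^3N_j^{(s)}+E_j-g_j .
$$

Condition 2 and Steps 2 and 3 give $\|W_i\|\le Ct$. Condition 3, (A.6) and Lemma A.4 give $\sum_j\|W_j\|\le Cn$.

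Let $B_j$ be deterministic matrices of fixed size with $\|B_j\|\le C/(nd)$. Apply (A.2) to $\sum_jB_jS_j=\sum_{j<k}\xi_{jk}(B_jh_k^*+B_kh_j^*)$ to get

$$
\Big\|\sum_jB_j(S_j+W_j)\Big\|\le\frac{C}{nd}\big(\sqrt{tnd}+t+n\big)\le\frac{Ct}d. \tag{A.8}
$$

By Lemma A.5,

$$
\Delta_i=F_i^{-1}S_i+F_i^{-1}W_i+\sum_j\mathbf B_{ij}(S_j+W_j),
$$

so (A.8) proves the first bound in (2). For the second, $n^{-1}a^\top\Delta=(n^{-1}\mathbf G^{-1}a)^\top(S+W)$. By Lemma A.5, the blocks of $n^{-1}\mathbf G^{-1}a$ have norm at most $C/(nd)$, and (A.8) applies again. ∎

**Studentization.** For any estimator in $\mathcal K$, the bounds (2), (3) and (A.4) imply (4). Indeed, writing $\Delta$ for its error, Assumption III gives

$$
\|\hat F_i-F_i\|\le\Big\|\sum_k\zeta_{ik}h_k^*h_k^{*\top}\Big\|+Cw\sum_k(\|\Delta_i\|+\|\Delta_k\|)\le C\sqrt{dt}. \tag{A.9}
$$

Hence $\|\hat F_i^{1/2}-F_i^{1/2}\|\le\|\hat F_i-F_i\|/\lambda_{\min}(F_i)^{1/2}\le C\sqrt t$. The bound (4) now follows from

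$$
T_i-F_i^{-1/2}S_i=(\hat F_i^{1/2}-F_i^{1/2})\Delta_i+F_i^{1/2}(\Delta_i-F_i^{-1}S_i).
$$

### A.4 Proofs for Section 2

**Proof of Theorem 2.1.** Let $b$ be a large constant multiple of $\log n$. The exponential moment bound in Lemma A.1 gives $\mathbb P(|\xi_{jk}|>b)\le n^{-8}$. By Cauchy–Schwarz, $|\mathbb E\xi_{jk}1\{|\xi_{jk}|\le b\}|\le Cn^{-4}$. Apply (R1) to the centered truncated scores and to $Y$. With probability at least $1-Cn^{-2}$,

$$
\|(\xi_{jk})\|+\|Y\|\le C(\sqrt d+\log^{3/2}n)\le C_0\sqrt d .
$$

On this event, Proposition A.6 applies with $\mathcal K=\Xi$ and $\mathcal L=L$, where $\mathcal L^\circ$ replaces each $l_{ik}$ by $\bar l_{ik}$. Studentization gives (4). ∎

**Proof of Theorem 2.2.** For (a), take $t=2\log n$ in (3) and sum the failure probabilities over $i$.

For (b), take $c\le\eta/2$, so that every $\phi^{(k)}$ satisfies Assumption II with margin $\eta/2$. By Assumption III and Lemma A.1, the Kullback–Leibler divergence between the edge laws at $x$ and $x'$ is at most $b_Uw(x-x')^2/2$. Two of the $\phi^{(k)}$ give different laws to at most $4n$ edges. Their divergence is therefore at most $Cc^2d\delta_n^2\le\frac14\log\lfloor n/2\rfloor$ for small $c$. The vectors $\alpha^{(k)}$ are $c\delta_n$-separated in the maximum norm, so Fano's inequality gives the claim. ∎

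**Proof of Theorem 2.3.** Put $U_i=F_i^{-1/2}S_i$. The stacked vector $U_{\mathcal I}$ has the form $\sum_{j<k}\xi_{jk}y_{jk}$ with $\|y_{jk}\|\le C/\sqrt d$. Its covariance has identity diagonal blocks. Two nodes share only one edge, so the other blocks have norm at most $Cw/d=C/n$.

By Lemma A.1 and (R4), for each $t\ge1$ there is a coupling with a standard Gaussian vector $G$ such that

$$
\mathbb P\big(\|U_{\mathcal I}-G\|>Ct/\sqrt d\big)\le Ce^{-t}. \tag{A.10}
$$

Here standardizing the covariance costs at most $C\|G\|/n$, which the bound absorbs. Take $t=\log d$ in (A.10) and (4). Then $\|T_{\mathcal I}-G\|\le C\log d/\sqrt d$ except with probability $C/d$, and (R5) gives (5). ∎

**Proof of Theorem 2.4.** Let $y_n=\beta_n+x$. As $y\to\infty$,

$$
\mathbb P(\chi^2_{r+1}>y)\sim\frac{(y/2)^{(r-1)/2}e^{-y/2}}{\Gamma(\frac{r+1}2)}.
$$

Hence $n\,\mathbb P(\chi_{r+1}>\sqrt{y_n}\pm\lambda_n)\to e^{-x/2}$ whenever $\lambda_n\sqrt{\log n}\to0$.

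Fix $m$ and take $t=(m+1)\log n$ in (A.10). The resulting $\lambda_n=Ct/\sqrt d$ satisfies this condition. So, uniformly over sets $\mathcal I$ of size $m$,

$$
\mathbb P\big(\|U_i\|^2>y_n\text{ for all }i\in\mathcal I\big)=(1+o(1))\,(e^{-x/2}/n)^m .
$$

The factorial moments of $\#\{i:\|U_i\|^2>y_n\}$ therefore converge to those of a Poisson variable with mean $e^{-x/2}$. This proves (6) with $U_i$ in place of $T_i$.

By (4) with $t=2\log n$, we have $\max_i\|T_i-U_i\|=o_p(1/\sqrt{\log n})$. Since $\max_i\|U_i\|=O_p(\sqrt{\log n})$, the two maximal squared norms differ by $o_p(1)$. ∎

### A.5 Proofs for Section 3

**Proof of Theorem 3.1.** In model (7), $\xi_{jk}=A_{jk}-\theta_{jk}^*$. The function $l_{jk}''$ does not depend on the data, so $Y=0$. With constants depending only on $M$,

$$
cw\le\theta_{jk}^*\le C_2w,\qquad1-\theta_{jk}^*\ge c. \tag{A.11}
$$

*Step 1: the offset.* If $\rho^*$ is known, take $\mathcal K=\Xi$. Otherwise let $\bar A$ be the observed edge density. By Chernoff's inequality and (A.11), $|\operatorname{logit}\bar A-\operatorname{logit}\mathbb E\bar A|\le1$ with probability at least $1-Ce^{-cnd}$.

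The likelihood equation for $\rho$ makes the fitted probabilities average to $\bar A$. Hence $|\hat\rho-\operatorname{logit}\bar A|\le R$. Likewise $|\rho^*-\operatorname{logit}\mathbb E\bar A|\le R$, and so $|\hat\rho-\rho^*|\le2R+1$.

Add $(\hat\rho-\rho^*)/2$ to each $\hat\alpha_j$. On the event just described, the shifted estimator lies in $\mathcal K=\Xi'$. It maximizes there the likelihood $L$ with offset $\rho^*$, since every point of $\Xi'$ corresponds to a feasible pair $(\phi,\rho)$.

It suffices to prove (2) and (3) for the shifted estimator. Taking $a_j=\mathbf e$ in (2) then gives $|\hat\rho-\rho^*|\le Ct/d$. Undoing the shift changes each block by at most $Ct/d$, does not increase $\|\hat\phi-\phi^*\|$, and leaves $\hat F_i$ unchanged. Studentization gives (4). From now on, $\hat\phi$ denotes the shifted estimator.

If $d\ge\log n$, then (R1) gives $\|A-\mathbb EA\|\le C_0\sqrt d$ with probability at least $1-e^{-d}$. Proposition A.6 with $\mathcal L=L$ completes the proof. We therefore assume $d<\log n$.

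*Step 2: the cost of exchanging two labels.* Let $A^{ij}$ be the network with labels $i$ and $j$ exchanged, and let $\mathbb P^{ij}$ be its law. This law has independent edges, whose probabilities $\theta'$ differ from $\theta^*$ on at most $2n$ pairs. By (A.11),

$$
\mathbb E\Big(\frac{\mathrm d\mathbb P^{ij}}{\mathrm d\mathbb P}\Big)^2
=\prod_{k<k'}\Big\{1+\frac{(\theta_{kk'}'-\theta_{kk'}^*)^2}{\theta_{kk'}^*(1-\theta_{kk'}^*)}\Big\}\le e^{C_1d}, \tag{A.12}
$$

where $C_1$ depends only on $M$. Set $\Lambda=C_1+2$.

*Step 3: trimming.* Call a node *heavy* if its degree exceeds $Kd$. Obtain $\check A$ by deleting every edge with a heavy endpoint, and let $q_j$ count the deleted edges at $j$.

A degree exceeds $x$ with probability at most $e^{2C_2d-x}$. If $q_j>0$, then either $j$ is heavy or it has a neighbour with more than $Kd-1$ other neighbours. Therefore

$$
\mathbb P(q_j>0)\le(1+C_2d)\,e^{2C_2d+1-Kd}.
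$$

We have $q_j\le\deg(j)$ and $\mathbb E\deg(j)^4\le Cd^4$. By Cauchy–Schwarz, we can fix $K\ge C_2$, depending only on $M$, such that

$$
\mathbb Eq_j^2\le e^{-2\Lambda d}\qquad\text{for every }j. \tag{A.13}
$$

Let $\mathcal G$ be the event that $\hat\phi$ maximizes $L$ over $\mathcal K$ and

$$
\sum_jq_j^2\le ne^{-\Lambda d},\qquad\|\check A-\mathbb EA\|\le C_0\sqrt d .
$$

By Markov's inequality, the first bound fails with probability at most $e^{-\Lambda d}$. When it holds, $\sum_jq_j\le n$, so there are at most $n/(Kd)\le10n/d_*$ heavy nodes. For $C_0$ large enough in terms of $K$ and $\Lambda$, (R2) then gives the second bound outside an event of probability $n^{-\Lambda}\le e^{-\Lambda d}$. Hence

$$
\mathbb P(\mathcal G^c)\le Ce^{-\Lambda d}. \tag{A.14}
$$

The constants are chosen in the order $C_1,\Lambda,K,C_0$, and the lower bound on $d$ is chosen last.

*Step 4: the trimmed maximizer.* Let $\check L$ be the likelihood evaluated at $\check A$, and let $\check\phi$ be an aligned maximizer of $\check L$ over $\mathcal K$, with ties broken without regard to labels. The derivative matrix of $\check L$ at $\phi^*$ is $\check A-\mathbb EA$, so $\check L$ is regular on $\mathcal G$.

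To define $\mathcal L^\circ$, remove node $i$ from $A$ and trim the remaining network at the same threshold $Kd$. Take the likelihood of that network and add the terms $\bar l_{ik}$. This criterion does not depend on the edges at $i$.

If $q_i=0$, neither $i$ nor any of its neighbours is heavy. Removing $i$ then leaves the set of heavy nodes unchanged, and row $i$ of $\check A$ equals row $i$ of $A$. This is condition 2 of Proposition A.6. Condition 3 holds on $\mathcal G$, for large $C_0$, because $\|\nabla_j\check L(\phi^*)-S_j\|\le Cq_j$.

Apply the proposition with $\mathcal E=\mathcal G\cap\{q_i=0\}$. By (A.13) and (A.14), $\check\phi$ satisfies (2) and (3) with probability at least $1-Ce^{-t}$.

*Step 5: comparison on average.* We have $L-\check L=\sum_{j<k}(A-\check A)_{jk}\pi_{jk}$. On $\mathcal G$ at most $n$ edges are deleted, so $\check L(\hat\phi)\ge\check L(\phi^*)-C_0n$ for large $C_0$. Lemma A.2 gives $\|\hat\phi-\phi^*\|^2\le Cn/d$.

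Block $j$ of $\nabla L-\nabla\check L$ has norm at most $Cq_j$. Apply Lemma A.3 with $\mathcal L=\check L$ and $\mathcal L'=L$; the lemma does not require $\mathcal L'$ to be regular. For $u=\hat\phi-\check\phi$, it gives

$$
\|u\|^2\le Cnd^{-2}e^{-\Lambda d}\qquad\text{on }\mathcal G. \tag{A.15}
$$

*Step 6: comparison at node $i$.* Define

$$
D_j=\frac1n\sum_{k=1}^n(\hat\pi_{jk}-\check\pi_{jk})^2,\qquad f_j(A)=\mathbb P(D_j>d^{-2}\mid A),
$$

with $D_j=\infty$ if $\hat\rho$ is infinite. The conditional probability is over the tie-breaking only. On $\mathcal G$, (A.1) gives $\sum_jD_j\le C\|u\|^2$. By (A.15), at most $Cne^{-\Lambda d}$ nodes then have $D_j>d^{-2}$. Together with (A.14), this yields

$$
\frac1n\sum_j\mathbb Ef_j(A)\le Ce^{-\Lambda d}. \tag{A.16}
$$

The $D_j$ are unchanged by rotations of either estimator, so their definition does not involve $\phi^*$. The likelihood, feasible set, trimming and tie-breaking all commute with node permutations. Hence $f_i(A)=f_j(A^{ij})$. By Cauchy–Schwarz, (A.12) and $0\le f_j\le1$,

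$$
\{\mathbb Ef_i(A)\}^2=\Big\{\mathbb E\Big[\frac{\mathrm d\mathbb P^{ij}}{\mathrm d\mathbb P}(A)\,f_j(A)\Big]\Big\}^2\le e^{C_1d}\,\mathbb Ef_j(A).
$$

Average over $j$ and use (A.16). Since $\Lambda=C_1+2$, we obtain

$$
\mathbb P(D_i>d^{-2})\le Ce^{-d}.
$$

By (A.1), $\hat\pi_{ik}-\check\pi_{ik}=\hat h_k^\top u_i+\check h_i^\top u_k$. On $\mathcal G$, Step 5 gives $n^{-1}\sum_k\hat h_k\hat h_k^\top\succeq cI$. Thus, outside an event of probability $Ce^{-d}$,

$$
\|u_i\|\le CD_i^{1/2}+C\|u\|/\sqrt n\le C/d .
$$

This bound and (A.15) transfer (2) and (3) from $\check\phi$ to $\hat\phi$. ∎

**Proof of Theorem 3.2.** (a) The proof of Theorem 2.3 uses only Lemma A.1 and (4), so it gives (5) for all large $d$. Enlarging $C$ covers all $d\ge2$. This proves that $d\to\infty$ is sufficient.

For necessity, suppose $d$ is bounded along a subsequence. If $\rho^*$ is known, then $\|\hat F_i\|\le Cd$. If it is unknown, the fitted probabilities are within constant factors of one another and average to $\bar A$, so $\|\hat F_i\|\le Cn\bar A$. The variable $n\bar A$ has mean at most $Cd$ and variance at most $Cd/n$.

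In both cases $\|T_i\|\le2M\|\hat F_i\|^{1/2}$ is below a fixed constant with probability tending to one along the subsequence. This excludes a Gaussian limit.

(b) If $2\log n\le cd$, use (3) with $t=2\log n$ and a union bound. Otherwise $\delta_n$ is bounded below, and the bound $\|\hat\phi_i-\phi_i^*\|\le2M$ suffices. The proof of Theorem 2.4 applies without change.

(c) By Theorem 3.1 and (A.1),

$$
\operatorname{logit}\hat\theta_{ij}-\operatorname{logit}\theta_{ij}^*
=h_j^{*\top}F_i^{-1}S_i+h_i^{*\top}F_j^{-1}S_j+O_p(1/d).
$$

Let $s_{ij}^2=h_j^{*\top}F_i^{-1}h_j^*+h_i^{*\top}F_j^{-1}h_i^*$, which is of order $1/d$. By (A.10), the right side divided by $s_{ij}$ is asymptotically standard normal. By (3) and (A.9), $\hat s_{ij}/s_{ij}\to1$ in probability. The logarithm of the derivative of the logistic function is 1-Lipschitz, so the mean value theorem and Slutsky's theorem give the claim. ∎
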